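\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ML}{{\rm ML}}
\newcommand{\Ga}{{\bf G}_a}
\newcommand{\Qb}{\overline{\bf Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Additive group actions and rational points]{On additive group actions, rational points, and\\ the rigidity problem for affine threefolds}
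\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fields over which a smooth affine surface admits a nontrivial action of the additive group are determined. For smooth affine threefolds, the same problem is shown to contain the problem of existence of rational points on an arbitrary projective variety. Consequences are drawn for the Hasse principle and for the algorithmic recognition of rigid varieties of small dimension.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the following problem: given an affine variety $X$ over a field $K$ of characteristic zero, find the extensions of $K$ over which $X$ admits a nontrivial $\Ga$-action.

A variety without such actions is called rigid. There are powerful techniques for proving rigidity, see, e.g., \cite{KM}, \cite{CM}, \cite{F}, but, as is pointed out in \cite{CM}, they do not amount to an algorithm. It is also known that rigidity depends on the field. Dubouloz and Kishimoto \cite{DK1} exhibit surfaces where the obstruction is a conic without rational points, and in \cite{DK2} they prove descent for certain cylinders in higher dimension.

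In Section 1 it is shown that for smooth surfaces nothing more complicated than a conic occurs, while for threefolds every projective variety does. The latter is the main result (Theorem \ref{main}): \emph{for every projective $K$-scheme $V$, there is a smooth affine threefold over $K$ that is rigid over an extension $L$ if $V(L)=\varnothing$ and has trivial Makar-Limanov invariant over $L$ otherwise.} In particular, three is the least dimension in which the Hasse principle for $\Ga$-actions on smooth affine varieties fails.

Section 2 concerns algorithms. Over a number field, rigidity is decidable for smooth surfaces, and for smooth threefolds it is at least as hard as Hilbert's tenth problem over that field. Over a suitable function field, it is undecidable for smooth threefolds. Spreading these threefolds out, we get undecidability over $\Qb$ already in dimension five, and for triviality of the Makar-Limanov and Derksen invariants in dimension six.

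\subsection*{\it Conventions and notation}\

All fields have characteristic zero, and varieties are geometrically integral. Actions on a variety over $K$ are meant to be defined over $K$.

\begin{quote}
$\overline K$ is an algebraic closure of the field $K$.

$X_L$ is obtained from $X$ by extending the ground field to $L$.

$L[X]$ and $L(X)$ are the algebra of regular functions and the field of rational functions on $X_L$.

$\ML(X)$, the Makar-Limanov invariant, is the algebra of functions invariant under all $\Ga$-actions on $X$.

${\rm D}(X)$, the Derksen invariant, is the algebra generated by the invariants of all nontrivial $\Ga$-actions on $X$.

${\bf P}(\cV)$ is the bundle of rank one quotients of the vector bundle $\cV$.
\end{quote}

On an affine variety, $\Ga$-actions are identified with locally nilpotent derivations (LNDs). The following facts from \cite[Chap.\,1]{F} are used freely. The kernel $R$ of a nonzero LND of a domain is factorially closed and algebraically closed in it. Inverting the nonzero elements of $R$ turns the domain into a polynomial ring in one variable over the fraction field of $R$. The highest homogeneous component of an LND of a finitely generated graded algebra is an LND.

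If $X\to Y$ is a dominant morphism and $Y$ contains no rational curves over $\overline K$, then every $\Ga$-action on $X$ preserves the fibers. It therefore induces an action on the generic fiber.

\section{Fields over which additive group actions exist}

\subsection{Surfaces}\

Consider a smooth completion of a smooth affine surface whose boundary is a simple normal crossing divisor. A boundary component is \emph{superfluous} if it is a $(-1)$-curve whose contraction gives a completion of the same kind. The completion is \emph{minimal} if there are no such components. We need Gizatullin's theorem \cite{G}, \cite{Du}: over an algebraically closed field, a smooth affine surface has trivial Makar-Limanov invariant if and only if it is not ${\bf A}^1\times({\bf A}^1\setminus\{0\})$ and the boundary of some (equivalently, every) minimal completion is a chain of rational curves. Such a surface is rational.

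\begin{theorem}\label{surf}
Let $X$ be a smooth affine surface over $K$. There is a $K$-scheme $V$ such that, for every extension $L$ of $K$, the surface $X_L$ is nonrigid if and only if $V(L)\neq\varnothing$. It is either empty, or the spectrum of an extension of $K$ of degree $\leqslant2$, or a smooth conic.
\end{theorem}

\begin{proof}
A nonzero LND over $L$ specializes to a nonzero LND over $\overline K$. So if $X_{\overline K}$ is rigid, we take $V=\varnothing$.

If $X_{\overline K}$ is nonrigid and $\ML(X_{\overline K})\neq\overline K$, then all nonzero LNDs of $\overline K[X]$ have the same kernel. Hence the LNDs form a nonzero Galois-stable vector space over $\overline K$. It contains a nonzero element defined over $K$, and we take $V=\Spec K$.

Now let $\ML(X_{\overline K})=\overline K$. Take a smooth completion $S$ of $X$ over $K$ whose geometric boundary $D$ has simple normal crossings. Its dual graph is a tree. After blowing up a node if necessary, some component $D_0$ is Galois-stable. Distinct conjugate components are equidistant from $D_0$, hence disjoint. Therefore the superfluous components other than $D_0$ can be contracted over $K$, an orbit at a time. If $D_0$ is superfluous and has a Galois-stable neighbor, we contract $D_0$ and give its role to this neighbor.

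In the end, either the completion is minimal, or $D_0$ is the only superfluous component and has two conjugate neighbors. In both cases $D$ is a chain. Indeed, in the second case a branch vertex would give one on each side of $D_0$. Contracting over $\overline K$ the superfluous curves between the two nearest ones would yield a minimal completion whose boundary is not a chain.

If $D=D_0$, let $V$ be this conic. Otherwise let $V=\Spec K'$, where $K'$ is the field of definition of the components, so $[K':K]\leqslant 2$. If $K'\neq K$, then $D-D_0$ consists of two disjoint conjugate chains, the \emph{arms}. They are negative definite: otherwise, by the Hodge index theorem, they would support nonzero numerically proportional divisors, and $X_{\overline K}$ would have a nonconstant unit. So their components have self-intersection $\leqslant-2$.

Let $V(L)\neq\varnothing$. Then $D$ is a chain of projective lines over $L$. Contract its $(-1)$-curves successively. As $D$ is not negative definite, some component $F$ then has $F^2\geqslant0$. Blowing up nodes on $F$ (or first an $L$-point, if $D=F$), we get $F^2=0$. Suppose that $F$ is not an end of the chain. Blowing up one of its nodes and contracting its proper transform replaces $F$ by a new $0$-curve and changes the self-intersections of the neighbors by $1$ and $-1$. In this way make the left neighbor a $(-1)$-curve, contract it, and blow up the right node of $F$. Repeating this, we bring $F$ to the end of the chain. The pencil $|F|$ then defines a morphism $X_L\to{\bf A}^1$ whose generic fiber is an affine line. Clearing denominators in a translation of this line gives a nonzero LND.

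Let $V(L)=\varnothing$, and suppose that $R$ is the kernel of a nonzero LND of $L[X]$. The morphism $X_L\to\Spec R$ extends to a rational map $\rho$ from $S_L$ to a smooth projective curve, and its general fibers have exactly one place on $D$. The polar divisor of a nonconstant element of $R$ has nonnegative square, so it contains $D_0$. Hence $\rho(D_0)$ is a point $\infty\notin\Spec R$. If $\rho$ were a morphism, the unique horizontal component of $D$ would be Galois-stable over $L$; but only $D_0$ is. So $\rho$ has a base point $P$. It is unique, hence $L$-rational.

If $D=D_0$, this contradicts $V(L)=\varnothing$. Otherwise $P$ lies on $D_0$ and on neither arm. In the minimal resolution of $\rho$, one of the curves over $P$ is a section and the others have self-intersection $\leqslant-2$. The fiber over $\infty$ lies in the boundary and contains $D_0$ and both arms, so $D_0$ is its only $(-1)$-curve. Such a curve in a fiber of a ${\bf P}^1$-fibration is multiple, hence misses the section, and it meets at most two other components of the fiber. But $D_0$ meets both arms and a curve over $P$, a contradiction.
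\end{proof}

In view of the Hasse--Minkowski theorem, this gives

\begin{corollary}\label{hasse}
A smooth affine surface over $K$ that is nonrigid over $\overline K$ is nonrigid over an extension of degree $\leqslant2$. If $K$ is a number field and the surface is nonrigid over every completion of $K$, then it is nonrigid over $K$.
\end{corollary}

\subsection{Threefolds}\

In the next dimension there are no restrictions on the projective scheme $V$.

\begin{theorem}\label{main}
For every projective $K$-scheme $V$, there is a smooth affine threefold $X$ over $K$ such that, for every extension $L$ of $K$,
\[
\ML(X_L)=\begin{cases} L&\text{if }V(L)\neq\varnothing,\\ L[X]&\text{if }V(L)=\varnothing.\end{cases}
\]
If $K$ is finitely generated over ${\bf Q}$ or $\Qb$, equations of $X$ can be computed from those of $V$.
\end{theorem}

Both parts of Corollary \ref{hasse} therefore fail for threefolds.

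\begin{examples}
(1) Take $V=\Spec K'$ for a finite extension $K'$ of $K$. Then $X_L$ is nonrigid exactly when $K'$ embeds in $L$ over $K$.

(2) Take Selmer's curve $3x^3+4y^3+5z^3=0$. Then $X$ is rigid over ${\bf Q}$ and has trivial Makar-Limanov invariant over ${\bf R}$ and over every ${\bf Q}_p$.
\end{examples}

\begin{remark}
Projectivity of $V$ cannot be omitted. Multiplying a nonzero LND over $L((t))$ by a suitable power of $t$ and putting $t=0$, we get a nonzero LND over $L$. An affine curve, however, may have $L((t))$-points and no $L$-points.
\end{remark}

The rest of this section is the proof of Theorem \ref{main}. The threefold is obtained from a bundle of planes over a projective curve by affine modifications (in the sense of \cite{KZ}) at triples of points in many fibers. An invariant of a $\Ga$-action singles out a family of parabolas, whose leading terms must agree with those of the parabolas through most of the triples. The curve is chosen so that this is possible only for the families given by points of $V$. The use of a complete base of positive genus for making the Makar-Limanov invariant trivial goes back to Liendo \cite{L}.

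\subsection{Invariants of actions on the plane}\

The following is a version of Rentschler's description of Newton polygons of invariants \cite{R}.

\begin{lemma}\label{plane}
Let $\Omega$ be a two-dimensional vector space over a field $F$. Let $f\in\Sym\Omega$ have degree $2e>0$ and lie in the kernel of a nonzero LND. Then there are a basis $x,y$ of $\Omega$ and elements $a\in F^*$, $\gamma\in F$ such that
\begin{equation}\label{form}
f=a(x^2+\gamma y)^e+\sum_{i+2j<2e}a_{ij}x^iy^j.
\end{equation}
\end{lemma}

\begin{proof}
Give the elements of a basis positive integer weights, and let $f^+$ be the highest component of $f$. Its irreducible factors over $\overline F$ lie in the kernel of a nonzero LND. Two nonproportional irreducible weighted homogeneous polynomials are algebraically independent. So $f^+$ is, up to a scalar, a power of one irreducible polynomial.

For equal weights this gives $f^+=ax^{2e}$. The line spanned by $x$ is Galois-stable, so we may take $x\in\Omega$. Complete $x$ to a basis $x,y$.

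Suppose that $f$ contains a monomial $x^iy^j$ with $i+2j>2e$. Write the minimum of $(2e-i)/j$ over the monomials of $f$ with $j>0$ as $\beta/\alpha$ in lowest terms. Then $1<\beta/\alpha<2$, so $\beta>\alpha\geqslant2$. For the weights $\alpha,\beta$ of $x,y$, the component $f^+$ contains $x^{2e}$ and another monomial. Its irreducible factor is thus $x^\beta-cy^\alpha$ with $c\neq0$. The general level curves of this polynomial have positive genus, so no nonzero LND kills it. This is a contradiction.

Hence, for the weights $1,2$, the component $f^+$ contains $x^{2e}$ and equals $a(x^2+\gamma y)^e$. The coefficient of $x^{2e-2}y$ shows that $\gamma\in F$.
\end{proof}

\subsection{The base curve}\

Replacing $V$ by $V\times{\bf P}^1$, we may assume that $V(L)$ is never a single point. After a Veronese embedding, $V$ is defined by quadrics in the projective space of lines in $W_1$, where $W_1$ is the space of linear forms in $z=(z_1,\ldots,z_m)$, $m\geqslant3$. A quadratic equation on $w\in W_1$ is a linear equation on the quadratic form $w^2$. Let $W_2$ be the space of quadratic forms satisfying all these linear equations, and put
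\[
W:=W_1\oplus W_2\subset K[z],\qquad W_L:=W\otimes_KL.
\]
If $w$ has a nonzero quadratic part, then $\deg w^2=4$. Hence
\begin{equation}\label{V}
V(L)=\{w\in W_L\setminus\{0\}\mid w^2\in W_L\}/L^*.
\end{equation}

Let $n=\dim W$, let $G$ be the Grassmannian of two-dimensional quotients of $W$, and let $Q$ be the universal quotient bundle, so $\det Q=\cO(1)$. Denote by $\ell_w$ the section of $Q$ defined by $w$. For $w\neq0$, its zero scheme $G_w$ is smooth of codimension two. Put
\begin{gather*}
r:=\dim G-1,\qquad N:=\binom{2m+6}{6},\qquad N_0:=n+rN,\\
\lambda:=3(N_0+2N),\qquad s:=2(N_0+2\lambda+1).
\end{gather*}

As $K$ is infinite, we can choose successively pairs $(p_j,p_j')\in K^m\times K^m$, $0\leqslant j\leqslant3\lambda$, that span pairwise distinct planes and have the following property:
\begin{equation}\label{gp}
\begin{gathered}
\text{a nonzero polynomial of degree $\leqslant6$ in $(z,z')$, over any}\\
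\text{extension of $K$, vanishes at fewer than $N$ of these pairs.}
\end{gathered}
\end{equation}
The surjections $W\to K^2$, $w\mapsto(w(p_j),w(p_j'))$, define distinct points $b_j\in G(K)$. Let $B$ be the set of these points. The fiber of $Q$ at $b_j$ has a basis $\xi,\eta$ such that
\begin{equation}\label{basis}
\ell_w(b_j)=w(p_j)\xi+w(p_j')\eta.
\end{equation}

The next lemma is proved by the method of Bogomolov's restriction theorem, cf.\ \cite[Sect.\,7.3]{HL}. In it, degrees are taken with respect to the hyperplane class $H$.

\begin{lemma}\label{restr}
Over an algebraically closed field, let $Y\subseteq G$ be a smooth closed subvariety of dimension $d\geqslant2$, and let $\kappa=c_2(Q|_Y)H^{d-2}$. Assume that every saturated rank one subsheaf of $Q|_Y$ of degree $\geqslant0$ contains a nonzero section $\ell_w|_Y$. Let $Y'\in|aH|$ be a smooth divisor on $Y$ with $a>2(\kappa+s)+1$. Then every saturated rank one subsheaf $\cM$ of $Q|_{Y'}$ of degree $\geqslant-s$ contains a nonzero section $\ell_w|_{Y'}$.
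\end{lemma}

\begin{proof}
Let $h=\deg Y$, and let $\mathcal F$ be the kernel of $Q|_Y\to(Q|_{Y'})/\cM$. Then
\[
c_1(\mathcal F)=(1-a)H,\qquad c_2(\mathcal F)H^{d-2}=\kappa-\deg\cM\leqslant\kappa+s.
\]
By Bogomolov's inequality \cite[Theorem 7.3.1]{HL}, a slope semistable torsion free sheaf of rank two satisfies $(4c_2-c_1^2)H^{d-2}\geqslant0$. Since $(a-1)^2h>4(\kappa+s)$, there is a saturated rank one subsheaf $\mathcal L\subset\mathcal F$ of degree $\alpha>(1-a)h/2$. Torsion free sheaves of rank one have $c_2H^{d-2}\geqslant0$. Together with the Hodge index theorem this gives
\[
\kappa+s\geqslant c_1(\mathcal L)\,c_1(\mathcal F/\mathcal L)H^{d-2}\geqslant-\alpha\,(a-1+\alpha/h).
\]
For $\alpha\leqslant-1$ the right-hand side exceeds $(a-1)/2>\kappa+s$. Hence $\alpha\geqslant0$.

The saturation $\mathcal L'$ of $\mathcal L$ in $Q|_Y$ is a line bundle containing a nonzero section $\ell_w$. Its degree is at most $h$, because $Q|_Y/\mathcal L'$ is globally generated. As $\deg Y'=ah>h$, neither the zero divisor of this section of $\mathcal L'$ nor the support of $\mathcal L'/\mathcal L$ contains $Y'$. So $\ell_w|_{Y'}\neq0$, and $\ell_w$ lies in $\mathcal F$ at the generic point of $Y'$. Therefore $\ell_w|_{Y'}$ is a section of $\cM$.
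\end{proof}

\begin{lemma}\label{curve}
There is a smooth projective curve $C\subset G$ over $K$ of positive genus, containing $B$, such that the bundle $\cE:=Q|_C$ has degree $>s$ and the following hold over every algebraically closed extension $k$ of $K$:
\begin{enumerate}
\item[\rm(a)] for $0\neq w\in W_k$, the section $\ell_w$ has fewer than $N_0$ zeros on $C$, counted with multiplicities;
\item[\rm(b)] every line subbundle of $\cE$ of degree $\geqslant-s$ contains $\ell_w$ for some $w\neq0$;
\item[\rm(c)] for every effective divisor $\Pi$ of degree $\leqslant s$, the map $\bigwedge^2W_k\to H^0(C,(\det\cE)(\Pi))$ is bijective.
\end{enumerate}
In particular, all line subbundles of $\cE$ have degree $<N_0$.
\end{lemma}

\begin{proof}
Choose successively integers $a_1,\ldots,a_r>n+s+N_0+|B|$ with
\[
a_i>2\bigl(a_1\cdots a_{i-1}\,c_2(Q)H^{r-1}+s\bigr)+1.
\]
Let $F_i$ be a form of degree $a_i$ vanishing on $B$, and let $Y_i\subset G$ be defined by $F_1=\cdots=F_i=0$. Recall that a finite subscheme of length $\leqslant a+1$ of a projective space imposes independent conditions on forms of degree $a$. From this and Bertini's theorem, for general $F_1,\ldots,F_r$ every $Y_i$ is smooth and geometrically connected of codimension $i$. Put $C:=Y_r$. Then $\omega_C=\cO_C(\sum a_i-n)$ is ample and $\deg\cE\geqslant a_1>s$.

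(a) If this fails for $w$, then $C\cap G_w$ contains a curvilinear subscheme $Z$ of length $N_0$. As $\dim G_w=r-1$, the pairs $(kw,Z)$ with $Z\subset G_w$ curvilinear of length $N_0$ form a family of dimension at most $n-1+(r-1)N_0$. By \eqref{gp}, $Z$ contains fewer than $N$ points of $B$. So vanishing on $Z$ imposes at least $N_0-N$ linear conditions on each $F_i$. Since
\[
r(N_0-N)=n+(r-1)N_0,
\]
property (a) holds for general $F_1,\ldots,F_r$. These may be chosen over $K$.

(b) We have ${\rm Pic}\,G={\bf Z}H$, $H^0(G,Q)=W$, and $H^0(G,Q(-1))=0$. So $G$ satisfies the assumption of Lemma \ref{restr}. Apply this lemma $r$ times.

(c) We have $H^j(G,\cO(t))=0$ for all $t$ and $0<j<\dim G$. By induction, $H^j(Y_i,\cO(t))=0$ for $0<j<\dim Y_i$, and the restriction $\bigwedge^2W_k=H^0(G,\cO(1))\to H^0(Y_i,\cO(1))$ is bijective. The divisor $\Pi$ imposes independent conditions on the sections of $\omega_C(-1)$. Hence $h^0(\cO_C(1)(\Pi))=h^0(\cO_C(1))$ by the Riemann--Roch theorem.
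\end{proof}

\subsection{The threefold and its actions}\

Put
\[
\Gamma:=b_0+b_1+\cdots+b_{2\lambda},\qquad\Lambda:=b_{2\lambda+1}+\cdots+b_{3\lambda}.
\]
We regard the sections of $\cE$ as fiberwise linear functions on $T:=\Spec_C\Sym\cE$. For a closed point $c\in C$, let $t$ be a local parameter and let $\xi,\eta$ be a local basis of $\cE$, lifting the basis in \eqref{basis} if $c\in B$. Define a sheaf $\cA$ of $\cO_C$-algebras, with the same generic stalk as $\Sym\cE$, by
\begin{equation}\label{A}
\cA_c:=\begin{cases}
\cO_c[\xi,\eta]&\text{if }c\notin B,\\
\cO_c[(\xi-1)/t,\ \eta/t]&\text{if }c=b_0,\\
\cO_c[\xi,\ \eta,\ (\xi^2-\xi)/t,\ \xi\eta/t,\ (\eta^2-\eta)/t]&\text{if }c=b_1,\ldots,b_{2\lambda},\\
\cO_c[t\xi,\ t\eta]&\text{if }c\in\Lambda.
\end{cases}
\end{equation}
It does not depend on the choices. Let
\[
X:=\Spec_C\cA.
\]

We call \emph{marked} the point $(1,0)$ in the fiber of $T$ over $b_0$ and the points $(0,0)$, $(1,0)$, $(0,1)$ in the fibers over $b_1,\ldots,b_{2\lambda}$. Near these fibers, $X$ is obtained from $T$ by blowing up the marked points and removing the proper transform of the fiber. So $X$ is a smooth threefold, $X\to C$ is surjective, and the generic fiber is an affine plane.

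\begin{lemma}\label{affine}
The variety $X$ is affine.
\end{lemma}

\begin{proof}
We may assume that $K=\overline K$. Define $X_1$ as $X$, but with the stalks $\cO_c[\xi,\eta]$ at $b_1,\ldots,b_{2\lambda}$. The morphism $X\to X_1$ is affine, so it suffices to treat $X_1$. The functions on $X_1$ of fiberwise degree $\leqslant1$ form a vector bundle $\cV$ with an exact sequence
\begin{equation}\label{ext}
0\to\cO_C\to\cV\to\cE(b_0-\Lambda)\to0,
\end{equation}
and $X_1$ is the complement in ${\bf P}(\cV)$ of the zero divisor of the section $1$. So it is enough to show that $\cV$ is ample. By \cite[Theorem 2.4]{H}, this means that all its nonzero quotient bundles have positive degree. We argue as in \cite{Gie}.

By Lemma \ref{curve}, $\deg\cE>2\lambda$ and the quotient line bundles of $\cE$ have degree $>s-N_0>\lambda$. So all nonzero quotient bundles of $\cE(-\Lambda)$ and of $\cE(b_0-\Lambda)$ have positive degree. A retraction $\cV\to\cO_C$ would thus vanish on the subsheaf $\cE(-\Lambda)$. It would send $(\xi-1)/t\in\cV_{b_0}$ to $-1/t$, which is absurd. Hence \eqref{ext} does not split.

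Let $\mathcal G$ be a nonzero quotient bundle of $\cV$, and let $\mathcal G_0$ be the saturation of the image of $\cO_C$ in it. Then $\deg\mathcal G_0\geqslant0$ and $\mathcal G/\mathcal G_0$ is a quotient bundle of $\cE(b_0-\Lambda)$. So $\deg\mathcal G>0$ unless $\cO_C\to\mathcal G$ is an isomorphism, and that would split \eqref{ext}.
\end{proof}

\begin{lemma}\label{yes}
If $V(L)\neq\varnothing$, then $\ML(X_L)=L$.
\end{lemma}

\begin{proof}
Take $w$ as in \eqref{V} and put
\[
q:=(\ell_w)^2-\ell_{w^2}.
\]
By Lemma \ref{curve}(c), two linearly independent elements of $W_L$ give a basis of the generic fiber of $\cE$. This applies to $w$ and $w^2$. So $\ell_w,q$ are coordinates on the generic fiber of $X_L\to C_L$. The partial derivative $\delta$ with respect to $\ell_w$ in these coordinates is an LND with kernel $L(C)[q]$.

On the fiber of $T$ over $b_j$ we have
\[
q=(u\xi+v\eta)^2-u^2\xi-v^2\eta,\qquad u=w(p_j),\quad v=w(p'_j).
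\]
This vanishes at the marked points, so $q/t\in\cA_c$ for $c\in\Gamma$. Also $t^2q\in\cA_c$ for $c\in\Lambda$. Let $\Sigma$ be a reduced divisor on $C_L$ outside which $\delta$ preserves $\cA$. Since $\deg(\Gamma-2\Lambda)=1$, for large $i$ there is a nonzero function
\[
g\in H^0\bigl(C_L,\cO(i(\Gamma-2\Lambda)-\Sigma)\bigr).
\]
Then $h:=gq^i$ lies in $L[X]\cap\ker\delta$, and $h\in t\cA_c$ for $c\in\Sigma$. As $L[X]$ is finitely generated, $h^l\delta$ preserves it for large $l$. This is an LND, so $\ML(X_L)\subseteq L(C)[q]$.

A second point $w'$ of $V(L)$ gives $\ML(X_L)\subseteq L(C)[q']$. The leading forms of $q$ and $q'$ are squares of nonproportional linear forms, so $L(C)[q]\cap L(C)[q']=L(C)$. Finally, $L(C)\cap L[X]=L$ because $X\to C$ is surjective.
\end{proof}

\begin{lemma}\label{no}
If $X_L$ is nonrigid, then $V(L)\neq\varnothing$.
\end{lemma}

\begin{proof}
A nontrivial $\Ga$-action on $X_L$ induces one on the generic fiber over $C_L$. Its algebra of invariants has transcendence degree two, so it contains a function $f\in L[X]\setminus L(C)$. Replacing $f$ by $f^2$, we may assume that its fiberwise degree is $2e>0$. Write it in the form \eqref{form} over $F=L(C)$.

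Let $\cM\subset\cE_L$ be the line subbundle spanned by $x$. The form \eqref{form} persists in every basis $x,y$ with $x\in\cM$. A direct substitution shows that
\begin{equation}\label{sections}
a\,x^{2e}\qquad\text{and}\qquad\theta:=\gamma\,(x\wedge y)\otimes x^{-3}
\end{equation}
do not depend on this basis. They are rational sections of $\cM^{2e}$ and of $\det\cE\otimes\cM^{-3}$.

\emph{Step} 1: \emph{local estimates.} For $c\in C(\overline L)$, take a local basis $x,y$ of $\cE$ in which $x$ generates $\cM$, and put
\[
\mu_c:=\frac{\ord_ca}{2e},\qquad\pi_c:=\max(0,-\ord_c\gamma).
\]
By \eqref{sections}, $\sum_c\mu_c=\deg\cM$, and $\pi_c$ is the order of the pole of $\theta$. Expand $f=\sum_it^if_i$ with $f_i\in\overline L[x,y]$, and give $x,y$ the weights $1,2$. The least power of $t$ occurring in $a(x^2+\gamma y)^e$ has exponent
\[
i_c=e(2\mu_c-\pi_c).
\]
So $g_c:=f_{i_c}$ is a nonzero polynomial of weighted degree $2e$. If $\pi_c=0$, its highest component is a nonzero multiple of $(x^2+\gamma(c)y)^e$.

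For $c\notin\Gamma$, \eqref{A} gives $i_c\geqslant0$. For $c\in\Lambda$, it also gives $\ord_ca\geqslant2e$. Let $c\in\Gamma$, and let $(x_0,y_0)$ be a marked point over $c$. The expansions of the generators of $\cA_c$ in $t^{\pm1}$, $x-x_0$, $y-y_0$ contain only terms of total degree $\geqslant0$. The same is then true for $f$. Hence
\begin{equation}\label{mult}
\text{$g_c$ has multiplicity $\geqslant-i_c$ at every marked point over $c$.}
\end{equation}
In particular, $-i_c\leqslant2e$. Thus
\begin{equation}\label{crude}
\mu_c\geqslant\frac{\pi_c}2\ \ (c\notin\Gamma),\qquad
\mu_c\geqslant1\ \ (c\in\Lambda),\qquad
\mu_c\geqslant\frac{\pi_c}2-1\ \ (c\in\Gamma).
\end{equation}

\emph{Step} 2: \emph{$\cM$ and $\theta$ come from $W$.} By \eqref{crude}, $\deg\cM\geqslant-2\lambda-1\geqslant-s$. By Lemma \ref{curve}(b), $\cM$ contains $\ell_w$ for some $w\neq0$. This is a linear condition on $w$ defined over $L$, so we may take $w\in W_L$. As $\deg\cM<N_0$, \eqref{crude} also gives
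\[
\sum_c\pi_c\leqslant2(\deg\cM+2\lambda+1)<s.
\]
By Lemma \ref{curve}(c), the rational section $\omega:=\theta\otimes\ell_w^{\otimes3}$ of $\det\cE$ is therefore regular and belongs to $\bigwedge^2W_{\overline L}$.

For $w_1,w_2\in\overline L[z]$, identify $w_1\wedge w_2$ with the polynomial $w_1(z)w_2(z')-w_2(z)w_1(z')$. By \eqref{basis}, the value of the section $\omega$ at $b_j$ is $\omega(p_j,p_j')\,\xi\wedge\eta$. Consider the following polynomials of degree $\leqslant6$:
\[
\Psi:=w\wedge w^2=w(z)w(z')\bigl(w(z')-w(z)\bigr)\neq0,\qquad\Phi:=\omega+\Psi.
\]

\emph{Step} 3: \emph{$\Phi=0$.} Suppose not. By \eqref{gp}, for all but at most $2N-2$ indices $j\in\{1,\ldots,2\lambda\}$, neither $\Psi$ nor $\Phi$ vanishes at $(p_j,p_j')$. Take such an index, and put $c=b_j$, $u=w(p_j)$, $v=w(p_j')$. Then $0,u,v$ are distinct. In particular, $\ell_w(c)\neq0$, and we may take $x=\ell_w$ in Step 1.

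Near $c$ we then have $\omega=\gamma\,x\wedge y$. So $\pi_c=0$, and in the fiber at $c$
\[
\gamma(c)\,x\wedge y=\omega(p_j,p_j')\,\xi\wedge\eta.
\]
In this fiber write $-u^2\xi-v^2\eta=\beta x+\gamma_0y$. Taking the exterior product with $x=u\xi+v\eta$, we get
\[
\gamma_0\,x\wedge y=-\Psi(p_j,p_j')\,\xi\wedge\eta.
\]
Hence $\gamma_0\neq0$ and $\gamma_0\neq\gamma(c)$.

The three marked points lie on the parabola $x^2+\beta x+\gamma_0y=0$ and have $x$-coordinates $0,u,v$. Substitute $y=-(x^2+\beta x)/\gamma_0$ in $g_c$. We get a polynomial in $x$ of degree exactly $2e$, its leading coefficient being a nonzero multiple of $(1-\gamma(c)/\gamma_0)^e$. By \eqref{mult}, it vanishes to order $\geqslant-i_c=-2e\mu_c$ at each of $0,u,v$. Therefore
\[
\mu_c\geqslant-1/3.
\]
Using \eqref{crude} at all other points, of which at most $2N-1$ lie in $\Gamma$, we obtain
\[
\deg\cM=\sum_c\mu_c\geqslant\lambda-\frac{2\lambda}3-2N=N_0.
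\]
This contradicts $\deg\cM<N_0$.

\emph{Step} 4. Choose $p$ with $w(p)\neq0$ and put $z'=p$ in the identity $\Phi=0$:
\[
w(p)\,w(z)^2=\omega(z,p)+w(p)^2\,w(z)\in W_{\overline L}.
\]
So $w^2\in W_{\overline L}\cap L[z]=W_L$, and $w$ defines a point of $V(L)$ by \eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The first claim follows from Lemmas \ref{affine}--\ref{no}. Only the pairs $(p_j,p'_j)$ and the forms $F_i$ were not given explicitly. The conditions on the pairs are checked by linear algebra. The conditions on the forms are smoothness of the $Y_i$ and Lemma \ref{curve}(a), and they are checked by elimination theory. So both can be found by a terminating search. Then \eqref{A} presents $X$ by affine charts, and a search through finite sets of regular functions finds a closed embedding in an affine space.
\end{proof}

\section{The decision problem in small dimensions}

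\subsection{Number fields}\

\begin{theorem}\label{nf}
Let $K$ be a number field.
\begin{enumerate}
\item[\rm(i)] Rigidity of smooth affine surfaces over $K$ is decidable.
\item[\rm(ii)] An algorithm deciding, for smooth affine threefolds $X$ over $K$, either rigidity or the equality $\ML(X)=K$ would yield an algorithm deciding solvability of polynomial equations in $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Compute the weighted dual graph of the boundary of a minimal normal crossing completion of $X_{\overline K}$. By \cite{PZ}, $X_{\overline K}$ is rigid if and only if all weights on the extremal linear segments of this graph are $\leqslant-2$. By Gizatullin's theorem, $\ML(X_{\overline K})=\overline K$ if and only if the boundary is a chain of rational curves with nondegenerate intersection matrix. So we can tell which case of the proof of Theorem \ref{surf} occurs, and that proof computes $V$. Existence of a $K$-point on a conic is decidable.

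(ii) By Theorem \ref{main}, such an algorithm would decide whether a smooth projective variety has a $K$-point. By Poonen's theorem \cite{Pn}, this would decide the same question for every $K$-scheme of finite type.
\end{proof}

\begin{remark}
A negative solution of Hilbert's tenth problem over ${\bf Q}$ is announced in the recent preprint \cite{O}. Granting it, three is the least dimension in which rigidity of smooth affine varieties over ${\bf Q}$ is undecidable. No other statement of this paper depends on \cite{O}.
\end{remark}

\subsection{Function fields}\

Fix an elliptic curve $E$ over $\Qb$ without complex multiplication and an integer $d\geqslant2$. Let $k$ be any algebraically closed extension of $\Qb$. From now on,
\[
A:=E^d,\qquad K:=\Qb(A),\qquad L:=k(A).
\]
Hilbert's tenth problem over fields of this kind is unsolvable by the work of Kim and Roush \cite{KR} and Eisentr\"ager \cite{E}, which builds on Denef's use of elliptic curves \cite{De}. We need the statement for \emph{projective} schemes, so we give their argument in this form.

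\begin{lemma}\label{dioph}
From a polynomial $\mathcal P$ with integer coefficients one can compute a projective $K$-scheme $V$, independent of $k$, such that $V(L)\neq\varnothing$ if and only if $\mathcal P$ has an integer zero.
\end{lemma}

\begin{proof}
We have $E(L)=E(k)\oplus{\rm Hom}(A,E)=E(k)\oplus{\bf Z}^d$. Denote by $\overline P\in{\bf Z}^d$ the second component of $P$. Write $P\sim P'$ if $\overline P$ and $\overline{P'}$ are linearly dependent.

Let $\varphi=(\varphi_0:\varphi_1)\colon E\to{\bf P}^1$ be a morphism such that $\varphi_1/\varphi_0$ has a simple zero $o$. We claim that $P\sim P'$ if and only if the equation
\begin{equation}\label{conic}
\varphi_0(P)\varphi_0(P')x_0^2=\varphi_1(P)\varphi_0(P')x_1^2+\varphi_0(P)\varphi_1(P')x_2^2
\end{equation}
has a solution in ${\bf P}^2(L)$. If $P\sim P'$, then $P$ and $P'$ factor through one surjective homomorphism $A\to E$. The coefficients may then be taken in a subfield isomorphic to $k(E)$, and Tsen's theorem applies. Otherwise $(P,P')\colon A_k\to E_k^2$ is smooth and surjective. At a point over $(o,o)$, the equation becomes $x_0^2=t_1x_1^2+t_2x_2^2$, where $t_1,t_2$ belong to a regular system of parameters. It has no nontrivial solution in $k[[t_1,\ldots,t_d]]$, since the lexicographically least monomials of its nonzero terms have different exponents modulo $2$. This proves the claim.

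Rewrite $\mathcal P=0$ as a system of equations of the forms $n_i=1$, $n_i+n_j=n_l$, $n_in_j=n_l$. Let $e_1,e_2\in E(K)$ be the first two projections. For each unknown $n_i$, introduce points $P_i,P_i'$ subject to
\[
P_i\sim e_1,\qquad P_i'\sim e_2,\qquad P_i+P_i'\sim e_1+e_2.
\]
These conditions say that $\overline{P_i}=n_i\overline{e_1}$ and $\overline{P_i'}=n_i\overline{e_2}$ for an integer $n_i$. The three kinds of equations are then equivalent, respectively, to
\[
P_i-e_1\sim e_2,\qquad P_i+P_j-P_l\sim e_2,\qquad P_i+e_2\sim P_l+P_j'.
\]
Replacing every relation $\sim$ by a copy of \eqref{conic}, we get the required closed subscheme $V$ of a product of copies of $E_K$ and ${\bf P}^2_K$.
\end{proof}

By \cite{M}, existence of an integer zero is undecidable. So Theorem \ref{main} yields

\begin{corollary}
For smooth affine threefolds over $\Qb(E\times E)$, both rigidity and triviality of the Makar-Limanov invariant are undecidable.
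\end{corollary}

\subsection{Algebraically closed fields}\

Call a morphism to $A$ \emph{almost surjective} if its image contains the generic point of every prime divisor. A rational function on $A$ whose pullback under such a morphism is regular is constant.

Take sections $\sigma_0,\sigma_1$ of a very ample line bundle on $A$ whose divisors have no common component. Let $\cJ$ be the complement in $A\times{\bf P}^1$ of the ample divisor $\sigma_0u_0+\sigma_1u_1=0$. It is a smooth affine variety, and $\cJ\to A$ is almost surjective with generic fiber $\Spec K[\tau]={\bf A}^1_K$.

\begin{lemma}\label{model}
For every smooth affine threefold $X$ over $K$, one can compute a smooth affine variety $\cX$ over $\Qb$ and an almost surjective morphism $\cX\to A$ with generic fiber $X$.
\end{lemma}

\begin{proof}
Choose a finite morphism $X\to{\bf A}^3_K$, and let $\cX_0$ be the normalization of $\cJ\times{\bf A}^2$ in $K(X)$. It is affine, and $\rho\colon\cX_0\to A$ is almost surjective with generic fiber $X$. Take a nonzero section $\sigma$ of a line bundle $\mathcal H$ on $A$ that vanishes on the image of the singular locus of $\cX_0$. Let $D$ be the reduced zero set of $\rho^*\sigma$. The union $\Sigma$ of the singular loci of $\cX_0$ and $D$ has codimension $\geqslant2$ in $\cX_0$.

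For every component $\Delta$ of the divisor of $\sigma$, choose a point of $D\setminus\Sigma$ near which $D$ maps smoothly to $\Delta$. Take a regular function $g$ on $\cX_0$ that vanishes on $\Sigma$ and whose differential at each chosen point is nonzero along the fiber of $D\to\Delta$. For a general constant $c\neq0$, the differential of $g|_D$ does not vanish on $D_c:=D\cap\{g=c\}$, and $D_c$ has a component dominating each $\Delta$.

In the total space of $\rho^*\mathcal H^{-1}$, with the tautological section $y$, let $\cX$ be the hypersurface
\[
\sigma y=g-c.
\]
It is affine and maps isomorphically to $\cX_0$ away from $D$. Its part over $D$ is a line bundle over $D_c$. There it is smooth, since the differential of the equation along $D$ is nonzero. This part has codimension one, so $\cX$ is irreducible. The morphism $\cX\to A$ is almost surjective by the choice of $c$. All the steps are effective.
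\end{proof}

\begin{theorem}\label{closed}
From a polynomial $\mathcal P$ with integer coefficients and an integer $d\geqslant2$ one can compute smooth affine varieties $Z$ and $Y$ over $\Qb$, of dimensions $d+3$ and $d+4$, such that for every $k$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\mathcal P$ has an integer zero;
\item[\rm(b)] $Z_k$ is nonrigid;
\item[\rm(c)] $\ML(Y_k)=k$;
\item[\rm(d)] ${\rm D}(Y_k)=k[Y]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply in turn Lemma \ref{dioph}, Theorem \ref{main}, and Lemma \ref{model} to get $V$, $X$, and $\cX$. Thus $\ML(X_L)=L$ if (a) holds, and $X_L$ is rigid otherwise.

Let $Z$ be the preimage in $\cX$ of a nonempty affine open set $U\subset A$. As $A$ contains no rational curves, a nonzero LND of $k[Z]$ induces one of $L[X]$. Conversely, an LND of $L[X]$ preserves $k[Z]$ after multiplication by a suitable nonzero element of $k[U]$. This proves (a)$\Leftrightarrow$(b).

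Put $Y:=\cX\times_A\cJ$. It is open in $\cX\times{\bf P}^1$ and closed in $\cX\times\cJ$. So it is a smooth affine variety, and $k[Y]$ is generated by $k[\cX]$ and $k[\cJ]$. The morphism $Y_k\to A_k$ is almost surjective with generic fiber $\Spec L[X][\tau]$.

Let $\delta$ be an $L$-linear LND of $L[X][\tau]$ that kills $k[\cX]$ or $k[\cJ]$. It is regular over a nonempty open subset of $A_k$. Both $k[\cX]$ and $k[\cJ]$ contain nonzero functions vanishing over the complement of this subset. Multiplying $\delta$ by a high power of such a function from its kernel, we get an LND of $k[Y]$ with kernel $k[Y]\cap\ker\delta$. This applies to $\partial/\partial\tau$, and to every LND of $L[X]$ extended by $\delta\tau=0$.

If (a) holds, it follows that
\[
\ML(Y_k)\subseteq k[Y]\cap\ML(X_L)=k[Y]\cap L=k.
\]
Moreover, each of $k[\cX]$ and $k[\cJ]$ lies in the kernel of a nonzero LND. As in Popov's computation of the Derksen invariant of a product \cite[Sect.\,1.2]{Pp}, this gives (d).

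Suppose that (a) fails. Makar-Limanov's theorem \cite[Theorem 2.24]{F} says that, for a rigid finitely generated domain $R$, every nonzero LND of $R[\tau]$ has kernel $R$. Apply it to $R=L[X]$. Every nonzero LND of $k[Y]$ then has kernel $k[Y]\cap L[X]$, and at least one such LND exists. So $\ML(Y_k)={\rm D}(Y_k)$ is a proper subalgebra of $k[Y]$ containing $k[\cX]$. Hence (c) and (d) fail.
\end{proof}

\begin{corollary}
For smooth affine varieties over $\Qb$, rigidity is undecidable in every fixed dimension $\geqslant5$. Each of the equalities $\ML(X)=\Qb$ and ${\rm D}(X)=\Qb[X]$ is undecidable in every fixed dimension $\geqslant6$.
\end{corollary}

Lemma \ref{dioph} needs two independent variables, so the following remains open.

\begin{question}
Is rigidity decidable for smooth affine varieties over $\Qb$ of dimension three or four?
\end{question}

\begin{thebibliography}{DK2}

\bibitem[CM]{CM} A. J. Crachiola, S. Maubach, \emph{Rigid rings and Makar-Limanov techniques}, Comm. Algebra {\bf41} (2013); {\tt arXiv:1005.4949}.

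\bibitem[De]{De} J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. {\bf242} (1978), 391--399.

\bibitem[Du]{Du} A. Dubouloz, \emph{Completions of normal affine surfaces with a trivial Makar-Limanov invariant}, Michigan Math. J. {\bf52} (2004), 289--308.

\bibitem[DK1]{DK1} A. Dubouloz, T. Kishimoto, \emph{Families of affine ruled surfaces: existence of cylinders}, Nagoya Math. J. {\bf223} (2016); {\tt arXiv:1408.1328}.

\bibitem[DK2]{DK2} A. Dubouloz, T. Kishimoto, \emph{Deformations of $\mathbb A^1$-cylindrical varieties}, Math. Ann. {\bf373} (2019); {\tt arXiv:1710.09108}.

\bibitem[E]{E} K. Eisentr\"ager, \emph{Hilbert's tenth problem for function fields of varieties over $\mathbb C$}, Int. Math. Res. Not. (2004), no. 59, 3191--3205.

\bibitem[F]{F} G. Freudenburg, \emph{Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed., Encyclopaedia Math. Sci., vol. 136, Springer, 2017.

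\bibitem[Gie]{Gie} D. Gieseker, \emph{$p$-ample bundles and their Chern classes}, Nagoya Math. J. {\bf43} (1971), 91--116.

\bibitem[Giz]{G} M. H. Gizatullin, \emph{Quasihomogeneous affine surfaces}, Math. USSR Izv. {\bf5} (1971), 1057--1081.

\bibitem[H]{H} R. Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. {\bf43} (1971), 73--89.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[KM]{KM} S. Kaliman, L. Makar-Limanov, \emph{AK-invariant of affine domains}, in: Affine Algebraic Geometry, Osaka Univ. Press, 2007, 231--255.

\bibitem[KZ]{KZ} S. Kaliman, M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups {\bf4} (1999), 53--95.

\bibitem[KR]{KR} K. H. Kim, F. W. Roush, \emph{Diophantine undecidability of $\mathbb C(t_1,t_2)$}, J. Algebra {\bf150} (1992), 35--44.

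\bibitem[L]{L} A. Liendo, \emph{Affine $\mathbb T$-varieties of complexity one and locally nilpotent derivations}, Transform. Groups {\bf15} (2010), 389--425.

\bibitem[M]{M} Yu. V. Matiyasevich, \emph{Enumerable sets are Diophantine}, Dokl. Akad. Nauk SSSR {\bf191} (1970), 279--282.

\bibitem[O]{O} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, 2026, {\tt github.com/openai/math}.

\bibitem[PZ]{PZ} A. Perepechko, M. Zaidenberg, \emph{Automorphism groups of rigid affine surfaces: the identity component}, {\tt arXiv:2208.09738}.

\bibitem[Pn]{Pn} B. Poonen, \emph{Existence of rational points on smooth projective varieties}, J. Eur. Math. Soc. {\bf11} (2009), 529--543.

\bibitem[Pp]{Pp} V. L. Popov, \emph{On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties}, in: Affine Algebraic Geometry: The Russell Festschrift, CRM Proc. Lecture Notes, vol. 54, Amer. Math. Soc., 2011, 289--311.

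\bibitem[R]{R} R. Rentschler, \emph{Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris S\'er. A {\bf267} (1968), 384--387.

\end{thebibliography}

\end{document}
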